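# A Short Proof of Minimization and Canonization for GFG Transition-Based Co-Büchi Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abu Radi and Kupferman proved that good-for-games (GFG) co-Büchi automata with transition-based acceptance can be minimized in polynomial time, and that the minimal automata have canonical forms. We give a short proof of both results. We associate with the language a set of *types*, each consisting of a residual and a safe language, by starting from the maximal types and closing under derivatives. One lemma shows that every strategy of every GFG automaton for the language visits all these types. The lower bound, the canonical forms, and the correctness of the algorithm all follow from this lemma. The input is an arbitrary GFG automaton, and the safe determinization of Kuperberg and Skrzypczak is not needed. The only external result we use is that parity games with three priorities can be solved in polynomial time.

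## 1. Introduction

The minimal deterministic automaton for a language of finite words has a simple explanation. Its states are the residuals of the language, and every deterministic automaton for the language needs a state for each residual [Ner58]. On infinite words, the residuals do not carry enough information. Minimization of deterministic co-Büchi automata is NP-hard, whether acceptance is defined on states [Sch10] or on transitions [AE25].

*Good-for-games* (GFG) automata, also called history-deterministic, are nondeterministic automata whose choices can be made online, by a strategy that sees only the prefix read so far [HP06]. Abu Radi and Kupferman [AK22] showed that for GFG transition-based co-Büchi word automata (GFG-tNCWs), polynomial minimization and canonicity are both restored.

Their proof has three stages. First, the automaton is made *nice*. In particular, its transitions outside the acceptance set $\alpha$, the *safe* ones, are made deterministic. This stage rests on a game-based construction of Kuperberg and Skrzypczak [KS15], and both the algorithm and the lower bound depend on it. Second, the safe components are ordered and the redundant ones are removed. Third, states with the same language and safe language are merged. Each stage has to preserve the properties obtained before it. Minimality and canonicity are then proved by matching the safe components of two automata.

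Several later works revisit the result. Closest to ours is that of Löding and Walukiewicz [LW25], who describe the minimal automaton by an equivalence on pairs of words and prove the description correct without safe determinization. Their equivalence may have exponentially many classes, among which the states are singled out as the *pointed* ones, and the algorithmic application they develop is learning from examples. Casares and Ohlmann [CO24] present the last two stages for prefix-independent languages, starting from a safe deterministic automaton. Ehlers [Ehl25] and Casares, Löding, and Walukiewicz [CLW26] extend minimization to richer models. Lehtinen and Prakash [LP25] simplify arguments behind the first stage by means of token games.

In this paper we prove the whole result, including the algorithm, in the manner of the proof for finite words. We define a set $T$ that depends only on the language, show that every GFG-tNCW needs a state for each element of $T$, and define an automaton on $T$.

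The main observation compares the words on which a state *has* a safe run with the words on which a strategy *stays* safe from it. For a maximal safe language, there is a history after which the two sets coincide, and this equality passes to derivatives (Lemma 3.3). Since a strategy is deterministic, the equality does the work of safe determinization. It also guarantees that the relevant inclusions between safe languages can be found by simulation. Thus, we need no nice form of the input, no order or matching on safe components, no congruence on pairs of words, and no token games.

Some ingredients are borrowed. The order on types is the subsafe-equivalence of [AK22]. The looping argument in Lemma 3.2 is that of [AK22, Proposition 3.3], and versions of it appear in [KS15, LP25]; we keep the strategy in its conclusion. The $\alpha$-transitions of the minimal automata and the strategy in Proposition 3.5 also follow [AK22]. Normalization, and the search for GFG states in the safe part of an automaton, go back to [KS15]; see also [LP25, Section 3.1]. The facts about simulation in Lemma 3.7 are known [HKR02, HP06, AJP24], and we include their proofs. Our contribution is the route through Lemma 3.3, which makes these ingredients sufficient.

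## 2. Preliminaries

Let $\Sigma$ be a finite nonempty alphabet. For $K\subseteq\Sigma^\omega$ and $u\in\Sigma^*$, the *derivative* of $K$ by $u$ is $u^{-1}K=\{w : uw\in K\}$. The derivatives of $K$ are also called its *residuals*.

A *tNCW* is a tuple $\mathcal A=\langle\Sigma,Q,q_0,\delta,\alpha\rangle$, with a finite set $Q$ of states, an initial state $q_0$, and a function $\delta:Q\times\Sigma\to 2^Q\setminus\{\emptyset\}$. Its *transitions* are the triples $\langle q,\sigma,s\rangle$ with $s\in\delta(q,\sigma)$, and $\alpha$ is a set of transitions. Its size is $|\mathcal A|=|Q|$. Transitions outside $\alpha$ are *safe*, and so are runs and cycles that consist of them. An infinite run is *accepting* if it takes finitely many $\alpha$-transitions. We write $L(q)$ and $L_{\mathit{safe}}(q)$ for the sets of infinite words that have, respectively, an accepting run and a safe run from $q$. The language of $\mathcal A$ is $L(\mathcal A)=L(q_0)$.

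A *strategy* for $\mathcal A$ is a function $f:\Sigma^*\to Q$ such that

1. $f(\epsilon)=q_0$ and $f(u\sigma)\in\delta(f(u),\sigma)$ for all $u$ and $\sigma$, and
2. for every $w\in L(\mathcal A)$, the run obtained by applying $f$ to the prefixes of $w$ is accepting.

The automaton is *GFG* if it has a strategy. A state is GFG if making it initial yields a GFG automaton. A GFG-tNCW is *minimal* if no GFG-tNCW for its language is smaller.

**Proposition 2.1.** *Let $f$ be a strategy for $\mathcal A$. For every $u\in\Sigma^*$, the state $f(u)$ is GFG and $L(f(u))=u^{-1}L(\mathcal A)$. In particular, $L(\mathcal A)$ has at most $|\mathcal A|$ residuals.*

*Proof.* As $u$ leads to $f(u)$, we have $L(f(u))\subseteq u^{-1}L(\mathcal A)$. The function $x\mapsto f(ux)$ produces an accepting run from $f(u)$ on every word in $u^{-1}L(\mathcal A)$. This gives the other inclusion, and shows that $f(u)$ is GFG. ∎

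The remaining definitions, taken from [AK22], are needed only for stating the canonical forms. A tNCW is *normal* if each safe transition lies on a safe cycle. It is *safe deterministic* if each state has at most one safe transition on each letter. It is *semantically deterministic* if, for all $q$ and $\sigma$, the states in $\delta(q,\sigma)$ have the same language. It is *nice* if it has these three properties and all its states are reachable and GFG.

The union of the languages of the states in $\delta(q,\sigma)$ is $\sigma^{-1}L(q)$. Hence, in a nice automaton, each of them has the language $\sigma^{-1}L(q)$. A triple $\langle q,\sigma,s\rangle$ is *allowed* if $s$ has this language too. A nice automaton is *$\alpha$-maximal* if all allowed triples are transitions. It is *$\alpha$-maximal up to homogeneity* if the following holds for all $q$ and $\sigma$: if $q$ has a safe $\sigma$-transition, then it has no other $\sigma$-transition, and otherwise all allowed triples $\langle q,\sigma,s\rangle$ are transitions.

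Two tNCWs are *safe isomorphic* if some bijection between their states induces a bijection between their safe transitions. They are *isomorphic* if some such bijection also induces a bijection between their $\alpha$-transitions. As in [AK22], the initial states need not correspond.

We can now state the result that we prove.

**Theorem 2.2** (Abu Radi and Kupferman). *Let $\mathcal A$ be a GFG-tNCW and let $L=L(\mathcal A)$.*

1. *A nice minimal GFG-tNCW for $L$ can be computed from $\mathcal A$ in polynomial time. It can be chosen to be $\alpha$-maximal, or to be $\alpha$-maximal up to homogeneity.*
2. *All nice minimal GFG-tNCWs for $L$ are safe isomorphic. Those that are $\alpha$-maximal are isomorphic to each other, and so are those that are $\alpha$-maximal up to homogeneity.*

## 3. Minimizing GFG-tNCWs

Throughout Sections 3 and 4, we fix a language $L$ that is recognized by some GFG-tNCW.

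### 3.1. A Lower Bound on the Number of States

In an arbitrary GFG-tNCW, words with different residuals may lead to the same state. We therefore record the residual in the state.

Let $\mathcal A$ be a GFG-tNCW for $L$. Its *annotation* $\widehat{\mathcal A}$ is the following tNCW.

- The states are the pairs $\langle q,u^{-1}L\rangle$ such that $\mathcal A$ has a run on $u$ from $q_0$ to $q$. The initial state is $\langle q_0,L\rangle$.
- Each transition $\langle q,\sigma,s\rangle$ of $\mathcal A$ induces a $\sigma$-transition from each state $\langle q,R\rangle$ to $\langle s,\sigma^{-1}R\rangle$.
- A transition is safe iff it lies on a cycle of $\widehat{\mathcal A}$ all of whose transitions are induced by safe transitions of $\mathcal A$.

Note that every word $u$ that leads to $\langle q,R\rangle$ satisfies $u^{-1}L=R$.

**Proposition 3.1.** *The annotation $\widehat{\mathcal A}$ is a normal GFG-tNCW for $L$, and each of its strategies takes at most $|\mathcal A|$ different values.*

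*Proof.* Normality holds by definition. Erasing the residuals is a bijection from the runs of $\widehat{\mathcal A}$ to those of $\mathcal A$, and it maps accepting runs to accepting runs. Conversely, consider a run of $\widehat{\mathcal A}$ whose image is accepting. The transitions that it takes infinitely often are induced by safe transitions, and each lies on a cycle formed by them. So they are safe, and the run is accepting.

Thus, the two automata have the same language and, up to erasing residuals, the same strategies. If a strategy for $\widehat{\mathcal A}$ takes the value $\langle q,R\rangle$, then $R=L(q)$ by Proposition 2.1, applied to $\mathcal A$. So the value is determined by $q$. ∎

The *type* of a state $p=\langle q,R\rangle$ of $\widehat{\mathcal A}$ is
$$\tau(p)=\langle R,L_{\mathit{safe}}(p)\rangle .$$
The types of $\widehat{\mathcal A}$ are the types of its states. We order pairs of languages by $\langle R,S\rangle\sqsubseteq\langle R',S'\rangle$ iff $R=R'$ and $S\subseteq S'$.

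For a strategy $f$ for an annotation and a word $u\in\Sigma^*$, let $\mathit{Safe}_f(u)$ be the set of words $w\in\Sigma^\omega$ such that the run of $f$ on $uw$ takes only safe transitions after reading $u$. Then
$$\mathit{Safe}_f(u)\ \subseteq\ L_{\mathit{safe}}(f(u))\ \subseteq\ u^{-1}L. \tag{1}$$

**Lemma 3.2.** *Let $\mathcal A$ and $\mathcal B$ be GFG-tNCWs for $L$, and let $f$ be a strategy for $\widehat{\mathcal B}$. For every type $\langle R,S\rangle$ of $\widehat{\mathcal A}$, there is a word $u$ such that $u^{-1}L=R$ and $S\subseteq\mathit{Safe}_f(u)$.*

*Proof.* Let $p$ be a state of $\widehat{\mathcal A}$ of type $\langle R,S\rangle$, and let $U$ be the nonempty set of words that lead to $p$. Every $u\in U$ satisfies $u^{-1}L=R$. Assume that none satisfies $S\subseteq\mathit{Safe}_f(u)$.

Consider $u\in U$. Some word in $S$ has a nonempty prefix $x$ such that $f$, having read $u$, takes an $\alpha$-transition while reading $x$. The state $p$ has a safe run on $x$. By normality, $x$ extends to a word $v$ that labels a safe cycle from $p$ to $p$. In particular, $uv\in U$, and we can repeat the argument with $uv$.

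We obtain an infinite word $uv_1v_2\cdots$, in which each $v_i$ labels a safe cycle from $p$ to $p$ and causes $f$ to take an $\alpha$-transition. This word is accepted by $\widehat{\mathcal A}$, so it is in $L$. Yet the run of $f$ on it is rejecting, a contradiction. ∎

By Lemma 3.2 and (1), every type of $\widehat{\mathcal A}$ is below a type of $\widehat{\mathcal B}$, namely $\tau(f(u))$. The same holds with $\mathcal A$ and $\mathcal B$ exchanged. Hence, the two finite sets of types have the same maximal elements. These elements depend only on $L$, and we call them the *maximal types*.

For $t=\langle R,S\rangle$ and $x\in\Sigma^*$, let $x^{-1}t=\langle x^{-1}R,x^{-1}S\rangle$. We define $T$ as the least set of pairs such that

- every maximal type is in $T$, and
- if $t=\langle R,S\rangle\in T$ and $\sigma^{-1}S\neq\emptyset$ for a letter $\sigma$, then $\sigma^{-1}t\in T$.

The set $T$, too, depends only on $L$. The following lemma is the core of the proof.

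**Lemma 3.3.** *Let $\mathcal B$ be a GFG-tNCW for $L$, and let $f$ be a strategy for $\widehat{\mathcal B}$. For every $t=\langle R,S\rangle\in T$, there is a word $u$ such that $\tau(f(u))=t$ and $\mathit{Safe}_f(u)=S$.*

*Proof.* We use induction on the definition of $T$. If $t$ is maximal, then Lemma 3.2 and (1) give a word $u$ with $u^{-1}L=R$ and
$$S\subseteq\mathit{Safe}_f(u)\subseteq L_{\mathit{safe}}(f(u)).$$
So $t\sqsubseteq\tau(f(u))$, and by maximality both inclusions are equalities.

Assume now that $u$ is as required for $t$, and that $\sigma^{-1}S\neq\emptyset$. Since $\mathit{Safe}_f(u)=S$ contains a word that starts with $\sigma$, the transition $\langle f(u),\sigma,f(u\sigma)\rangle$ is safe. Therefore,
$$\sigma^{-1}S=\mathit{Safe}_f(u\sigma)\subseteq L_{\mathit{safe}}(f(u\sigma))\subseteq\sigma^{-1}L_{\mathit{safe}}(f(u))=\sigma^{-1}S .$$
Again the inclusions are equalities. As $(u\sigma)^{-1}L=\sigma^{-1}R$, the word $u\sigma$ is as required for $\sigma^{-1}t$. ∎

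By Lemma 3.3, the strategy $f$ takes at least $|T|$ values. By Proposition 3.1, it takes at most $|\mathcal B|$ values. This is the lower bound.

**Theorem 3.4.** *Every GFG-tNCW for $L$ has at least $|T|$ states.*

### 3.2. Matching the Lower Bound

We define two tNCWs, $\mathcal C^+$ and $\mathcal C$, with state space $T$. Both start in the same maximal type, chosen so that its first component is $L$.

- In $\mathcal C^+$, a state $t=\langle R,S\rangle$ has a $\sigma$-transition to every state whose first component is $\sigma^{-1}R$. If $\sigma^{-1}S\neq\emptyset$, then the transition to $\sigma^{-1}t$ is safe. All other transitions are in $\alpha$.
- The automaton $\mathcal C$ is obtained from $\mathcal C^+$ by deleting, whenever a state has a safe $\sigma$-transition, its other $\sigma$-transitions.

Every residual of $L$ is the first component of some type, and hence of some maximal type. So the initial state exists, and each state has a successor on each letter.

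Both automata are safe deterministic. A nonempty word $x$ labels a safe run from $t=\langle R,S\rangle$ iff $x^{-1}S\ne\emptyset$, and then this run ends in $x^{-1}t$. Also, every run on $u$ from the initial state ends in a state whose first component is $u^{-1}L$.

In the next two proofs, $\mathcal A$ is some GFG-tNCW for $L$, and $f$ is a strategy for $\widehat{\mathcal A}$.

**Proposition 3.5.** *Both $\mathcal C$ and $\mathcal C^+$ are GFG-tNCWs for $L$.*

*Proof.* Consider a state $t=\langle R,S\rangle$. By Lemma 3.3, we have $S=\mathit{Safe}_f(u)$ for some $u$ with $u^{-1}L=R$. So $S\subseteq R$, by (1). Moreover, an infinite word is in $\mathit{Safe}_f(u)$ iff each of its finite prefixes extends to a word in $\mathit{Safe}_f(u)$. Hence $L_{\mathit{safe}}(t)=S$.

If a run of $\mathcal C^+$ on $uw$ is safe after reading $u$, then $w$ is in the safe language of a state with first component $u^{-1}L$. By the above, $w\in u^{-1}L$. Thus, $L(\mathcal C)\subseteq L(\mathcal C^+)\subseteq L$.

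It remains to find a function $g:\Sigma^*\to T$ that follows transitions of $\mathcal C$ and accepts all the words in $L$. It is then a strategy for both automata. Let $g(\epsilon)$ be the initial state. If $g(u)$ has a safe $\sigma$-transition, let $g(u\sigma)$ be its target. Otherwise, let $g(u\sigma)$ be a maximal type with $\tau(f(u\sigma))\sqsubseteq g(u\sigma)$. The first component of $g(u)$ is always $u^{-1}L$, so $g$ follows transitions of $\mathcal C$.

Consider a word in $L$, and a position after which the run of $f$ on it is safe. Suppose that $g$ takes an $\alpha$-transition after this position. Write the word as $uw$, where $u$ ends with the letter read by this transition. Then $\tau(f(u))\sqsubseteq g(u)$, and so
$$w\in L_{\mathit{safe}}(f(u))\subseteq L_{\mathit{safe}}(g(u)).$$
Thus, $g(u)$ has a safe run on $w$. By safe determinism, $g$ follows this run, and takes no further $\alpha$-transitions. ∎

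By Theorem 3.4, both automata are minimal. We now verify the other properties promised in Theorem 2.2.

**Proposition 3.6.** *Both $\mathcal C$ and $\mathcal C^+$ are nice. Moreover, $\mathcal C^+$ is $\alpha$-maximal and $\mathcal C$ is $\alpha$-maximal up to homogeneity.*

*Proof.* By Lemma 3.3, the strategy $u\mapsto\langle g(u),u^{-1}L\rangle$ for $\widehat{\mathcal C}$ takes at least $|T|$ values. As $g(u)$ determines $u^{-1}L$, the function $g$ is onto $T$. So, by Proposition 2.1, every state $\langle R,S\rangle$ of either automaton is reachable, is GFG, and has the language $R$. Semantic determinism and the two forms of $\alpha$-maximality now follow from the definition of the transitions.

For normality, note that by the definition of $T$, each safe transition lies on a finite safe run that starts in a maximal type. It suffices to extend such a run to a safe cycle. Let the run start in $t=\langle R,S\rangle$ and read $x\neq\epsilon$, and let $p$ be a state of $\widehat{\mathcal A}$ of type $t$. As $x^{-1}S\ne\emptyset$, the state $p$ has a safe run on $x$. So $x$ extends to a word $v$ that labels a safe cycle from $p$ to $p$. Then $v^{-1}R=R$ and $v^{-1}S\supseteq S\neq\emptyset$. Hence, our run extends to a safe run on $v$, which ends in $v^{-1}t\sqsupseteq t$. By Lemma 3.3, the pair $v^{-1}t$ is a type of $\widehat{\mathcal A}$. By maximality, it equals $t$. ∎

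### 3.3. A Polynomial-Time Construction

We represent languages by GFG states. To construct $T$, we have to compare such languages, find maximal ones, and take derivatives.

We use the following standard result [Jur00]. Consider a turn-based game on a finite graph, in which every vertex has a successor and a priority in $\{0,1,2\}$, and Eve wins a play iff the least priority that occurs infinitely often is even. Then the set of vertices from which Eve has a winning strategy can be computed in polynomial time.

**Lemma 3.7.** *Given a tNCW, each of the following can be done in polynomial time.*

1. *Given two GFG states, decide whether they have the same language.*
2. *Given a set $X$ of states such that every maximal member of $\{L(p):p\in X\}$ is the language of a GFG state in $X$, find GFG states whose languages are exactly these maximal members.*
3. *Given a GFG state $q$ and a letter $\sigma$, find a GFG state with the language $\sigma^{-1}L(q)$.*

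*Proof.* In the *fair simulation* game [HKR02] from $\langle p,q\rangle$, Adam builds a run from $p$ and Eve builds a run from $q$. In each round, Adam chooses his next transition, and Eve responds with a transition on the same letter. Eve wins if her run is accepting or Adam's run is rejecting. We write $p\le q$ if she has a winning strategy.

Give a round priority $0$ if Adam's transition is in $\alpha$, priority $1$ if only Eve's is, and priority $2$ otherwise. This yields a game of the above form and of polynomial size, so $\le$ can be computed in polynomial time. It has three properties.

- (a) *If $p\le q$, then $L(p)\subseteq L(q)$.* Indeed, Adam may play an accepting run on any word in $L(p)$.
- (b) *If $q$ is GFG and $L(p)\subseteq L(q)$, then $p\le q$.* Eve wins by following a strategy for $q$.
- (c) *If $q$ is GFG, $q\le p$, and $L(p)=L(q)$, then $p$ is GFG.* Let Adam follow a strategy for $q$ on the input word. Eve's winning responses form a strategy for $p$.

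By (a) and (b), two GFG states $p$ and $q$ have the same language iff $p\le q$ and $q\le p$. This proves item 1.

For item 2, we return
$$Y=\{p\in X : \text{for all } q\in X, \text{ if } p\le q \text{ then } q\le p\}.$$
Let $p\in Y$, and let $q\in X$ be a GFG state whose language is maximal and contains $L(p)$. By (b), we have $p\le q$, and so $q\le p$. By (a) and (c), the state $p$ has the language $L(q)$ and is GFG. Conversely, let $p\in X$ be a GFG state with a maximal language. If $p\le q$ for some $q\in X$, then $L(q)=L(p)$ by (a) and maximality, and so $q\le p$ by (b). Hence $p\in Y$.

For item 3, we apply item 2 to $X=\delta(q,\sigma)$. The languages of these states are contained in $\sigma^{-1}L(q)$. By Proposition 2.1, one of the states is GFG and has exactly this language. ∎

**Theorem 3.8.** *Given a GFG-tNCW $\mathcal A$ for $L$, the automata $\mathcal C$ and $\mathcal C^+$ can be constructed in polynomial time.*

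*Proof.* We compute the residuals, then the maximal types, and then $T$.

*The residuals.* Starting from $q_0$, we take derivatives by item 3 of Lemma 3.7 and discard repetitions by item 1. We obtain a representative for each of the at most $|\mathcal A|$ residuals of $L$, together with the maps $R\mapsto\sigma^{-1}R$. We then construct $\widehat{\mathcal A}$. It has at most $|\mathcal A|^2$ states, and its safe transitions are found by graph reachability.

*The maximal types.* Let $\mathcal D$ be obtained from $\widehat{\mathcal A}$ by redirecting all $\alpha$-transitions to a new sink, whose self-loops are in $\alpha$. The language of a state $p$ in $\mathcal D$ is its safe language in $\widehat{\mathcal A}$. For each residual $R$, we apply item 2, in $\mathcal D$, to the set $X_R$ of states of the form $\langle q,R\rangle$.

To see that item 2 applies, consider a maximal type $\langle R,S\rangle$ and a strategy $f$ for $\widehat{\mathcal A}$. Lemma 3.3 gives a state $p=f(u)\in X_R$ with $L_{\mathit{safe}}(p)=\mathit{Safe}_f(u)=S$. Following $x\mapsto f(ux)$, and moving to the sink at the first $\alpha$-transition, accepts all of $S$ from $p$ in $\mathcal D$. So $p$ is GFG in $\mathcal D$. We thus obtain all the maximal types, each represented by a residual and a GFG state of $\mathcal D$.

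*The set $T$.* We close the maximal types under derivatives. For the first component, we use the maps already computed. For the second, we use item 3 in $\mathcal D$. Item 1 detects repetitions, and also detects empty derivatives, by comparison with the sink, which is GFG. Since $|T|\le|\mathcal A|$, at most $|\mathcal A|\cdot|\Sigma|$ derivatives are taken. They determine the transitions of $\mathcal C$ and $\mathcal C^+$. ∎

Note that the strategy $f$ appears only in the correctness argument, and the algorithm does not need it. Theorems 3.4 and 3.8, together with Propositions 3.5 and 3.6, prove the first part of Theorem 2.2.

## 4. Canonicity in GFG-tNCWs

Let $\mathcal B$ be a nice GFG-tNCW for $L$. By semantic determinism, every word $u$ that leads to a state $q$ satisfies $u^{-1}L=L(q)$. As $\mathcal B$ is normal and all its states are reachable, $\widehat{\mathcal B}$ is a copy of $\mathcal B$. We identify the two, so that $\tau(q)=\langle L(q),L_{\mathit{safe}}(q)\rangle$. Every safe transition $\langle q,\sigma,s\rangle$ of $\mathcal B$ satisfies
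$$\tau(s)=\sigma^{-1}\tau(q)\qquad\text{and}\qquad L_{\mathit{safe}}(s)\neq\emptyset. \tag{2}$$
The equality follows from semantic and safe determinism, and the nonemptiness from normality.

**Theorem 4.1.** *If $\mathcal B$ is a nice minimal GFG-tNCW for $L$, then $\tau$ is a safe isomorphism from $\mathcal B$ to $\mathcal C$. It is an isomorphism to $\mathcal C^+$ if $\mathcal B$ is $\alpha$-maximal, and to $\mathcal C$ if $\mathcal B$ is $\alpha$-maximal up to homogeneity.*

*Proof.* By Lemma 3.3, the image of $\tau$ contains $T$. By minimality, $|\mathcal B|=|T|$. So $\tau$ is a bijection onto $T$.

By (2), it maps safe transitions to safe transitions. Conversely, if $\langle\tau(q),\sigma,\tau(s)\rangle$ is safe in $\mathcal C$, then $\sigma^{-1}L_{\mathit{safe}}(q)\neq\emptyset$, so $\mathcal B$ has a safe transition $\langle q,\sigma,s'\rangle$. By (2), we have $\tau(s')=\sigma^{-1}\tau(q)=\tau(s)$, and so $s'=s$.

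Finally, a triple $\langle q,\sigma,s\rangle$ is allowed iff $L(s)=\sigma^{-1}L(q)$, which holds iff $\langle\tau(q),\sigma,\tau(s)\rangle$ is a transition of $\mathcal C^+$. If $\mathcal B$ is $\alpha$-maximal, then its transitions are exactly the allowed triples. If it is $\alpha$-maximal up to homogeneity, then its transitions are obtained from the allowed triples by the deletion that turns $\mathcal C^+$ into $\mathcal C$. ∎

Composing these isomorphisms gives the second part of Theorem 2.2, and completes its proof.

We also recover the structural test for minimality in [AK22, Theorems 3.6 and 4.1]. In our notation, a nice automaton is *safe-minimal* if $\tau$ is injective. It is *safe-centralized* if $\tau(q)\sqsubseteq\tau(s)$ implies that $q$ and $s$ are reachable from each other by safe runs.

**Corollary 4.2.** *A nice GFG-tNCW $\mathcal B$ is minimal iff it is safe-minimal and safe-centralized.*

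*Proof.* If $\mathcal B$ is safe-centralized, then each state $q$ is reachable by a safe run from a state of maximal type, so $\tau(q)\in T$ by (2). If $\tau$ is also injective, then $|\mathcal B|\le|T|$, and $\mathcal B$ is minimal.

Conversely, let $\mathcal B$ be minimal. By Theorem 4.1, the map $\tau$ is injective and we may argue in $\mathcal C$. Let $t\sqsubseteq t'$ be in $T$. By normality and the definition of $T$, a safe run on some word $x$ leads from $t$ to a maximal type $m$. Then $x$ also labels a safe run from $t'$ to $x^{-1}t'\sqsupseteq m$. As $x^{-1}t'$ is a type of $\mathcal B$, it equals $m$. By normality, $t$ and $t'$ are reachable from each other by safe runs. ∎

## 5. Two Examples

The first example illustrates the closure under derivatives. Let $L$ be the set of words over $\{a,b\}$ with finitely many occurrences of $bb$. Let $S$ be the set of words with no occurrence of $bb$. Consider the following tNCW $\mathcal A$, with initial state $p$.

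| State | On $a$ | On $b$ | Safe language |
|---|---|---|---|
| $p$ | safe to $p$ and to $r$ | safe to $q$ | $S$ |
| $q$ | safe to $p$ | $\alpha$ to $s$ | $aS$ |
| $r$ | $\alpha$ to $p$ | safe to $q$ | $baS$ |
| $s$ | safe to $s$ | $\alpha$ to $p$ | $\{a^\omega\}$ |

The automaton recognizes $L$, and never entering $r$ is a strategy for it. It is not safe deterministic. Since it is normal and $L$ has a single residual, $\widehat{\mathcal A}$ is a copy of $\mathcal A$. The only maximal type is $\langle L,S\rangle$. We have $a^{-1}S=S$, $b^{-1}S=aS$, $a^{-1}(aS)=S$, and $b^{-1}(aS)=\emptyset$. So $T=\{\langle L,S\rangle,\langle L,aS\rangle\}$, and a minimal automaton has two states, one of which has a type that is not maximal.

The second example explains the annotation. Let $\Sigma=\{a,b,c\}$ and $L=a^\omega+a^*b\Sigma^\omega$. A deterministic automaton for $L$ has an initial state $q$ with a safe $a$-loop, an $\alpha$-transition on $b$ to an accepting sink, and an $\alpha$-transition on $c$ to a rejecting sink. Adding a safe $b$-loop at $q$ preserves the language, GFGness, and normality, yet it changes the safe language of $q$ from $\{a^\omega\}$ to $\{a,b\}^\omega$. So, without annotation, the maximal types would depend on the automaton. In the annotation, the added loop induces a transition from $\langle q,L\rangle$ to $\langle q,\Sigma^\omega\rangle$. This transition lies on no cycle, and the safe language of $\langle q,L\rangle$ is again $\{a^\omega\}$.

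## 6. Discussion

In the proof of [AK22], safe determinism is established first, so that the safe language of a successor is a derivative of the safe language of its predecessor. Lemma 3.3 shows that every GFG-tNCW already has this property along the histories that matter for minimization. As a result, the order of the theorems is reversed. The fact that a GFG-tNCW can be replaced in polynomial time by an equivalent nice one that is no larger, which [AK22] takes from [KS15] as its starting point, is here a consequence of Theorem 2.2.

As in [AK22], the input is promised to be GFG. We have not tried to optimize the running time, whose main component is the computation of two simulation relations, one on $\mathcal A$ and one on $\mathcal D$.

## 7. Glossary

- The *annotation* $\widehat{\mathcal A}$ is the normalized product of $\mathcal A$ with the residuals of $L$.
- The *type* $\tau(p)$ is the pair consisting of the residual and the safe language of $p$.
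- The order $\sqsubseteq$ requires equality of residuals and inclusion of safe languages.
- The set $\mathit{Safe}_f(u)$ consists of the continuations of $u$ on which $f$ takes no further $\alpha$-transitions.
- The set $T$ is the closure of the maximal types under derivatives with a nonempty safe language.
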